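# Cooperative Boolean networks with a generic attractor of length $2^N/N^{1/2+o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Just and Malicki proved that, for each fixed $c<2$, a Boolean network of COPY, AND and OR nodes with in- and out-degree at most two can have an attractor of length greater than $c^N$ on which most initial states coalesce. We raise the length to $2^N N^{-1/2}2^{-O(\sqrt{\log N})}$, with a fraction $1-o(1)$ of all states coalescing. The exponent $1/2$ is optimal, even without degree restrictions. We also determine, up to a constant in the exponent, how the best length depends on the fraction $\varepsilon$ of exceptional states, for $2^{-\Omega(N)}\le\varepsilon\le 2^{-\sqrt{\log N}}$.

## 1. Introduction

Logarithms are in base 2, $|x|$ is the number of ones in $x$, and $[P]$ is the truth value of $P$. All implied constants are absolute. Put
$$W_N=\binom N{\lfloor N/2\rfloor}=\Theta(2^N/\sqrt N).$$

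A *bi-quadratic cooperative Boolean network*, or just a *network*, is a map $f:\{0,1\}^N\to\{0,1\}^N$ in which each node is updated to a copy of one node, or to the AND or the OR of two nodes, and each node is read by at most two nodes. All nodes are updated simultaneously.

We say that a map $f$ **$\varepsilon$-synchronizes onto a cycle of length $L$** if there are a time $t$ and a state $x^*$ such that

* $f^t(x)=x^*$ for all but at most $\varepsilon2^N$ states $x$, and
* the trajectory of $x^*$ enters a cycle of length $L$.

### Previous results

Every cycle of a monotone map is an antichain, so its length is at most $W_N$. Without degree restrictions this bound is attained; see [2] and the references there. In-degree two allows a cycle of length $2^N-1$ if XOR gates are permitted [1].

For bi-quadratic cooperative networks, Enciso and Just [2] obtained cycles of length at least $c^N$ for each fixed $c<2$. Just and Malicki [3] made such a cycle generic. Their main theorem states that for $0<p<1<c<2$ and all large $N$, some $N$-node network has both of the following properties.

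* It is *$p$-$c$-chaotic*: a random state reaches a cycle longer than $c^N$ with probability greater than $p$.
* It is *$p$-coalescent*: the trajectories of two independent random states are eventually equal with probability greater than $p$.

The sequel [4] concerns sensitivity to initial conditions. To my knowledge, $2^{N-o(N)}$ is the best previously stated cycle length for this class, with or without a condition on the basin.

### New results

**Theorem 1.** There is a constant $C$ such that, for all $N\ge C$ and all real $k$ with $1\le k\le N/C$, some bi-quadratic cooperative network on $N$ nodes $2^{-k}$-synchronizes onto a cycle of length
$$L\ \ge\ W_N\,2^{-C(k+\sqrt{\log N})}.$$

**Theorem 2.** If a monotone map of $\{0,1\}^N$, with arbitrary degrees, $\varepsilon$-synchronizes onto a cycle of length $L$, then $L\le 1+\varepsilon W_N$.

Let $L^*(N,\varepsilon)$ be the largest length of a cycle onto which an $N$-node network $\varepsilon$-synchronizes. The two theorems give the following.

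**Corollary 3.**

(a) If $N^{-o(1)}\le\varepsilon\le1/2$, then $L^*(N,\varepsilon)=2^N/N^{1/2+o(1)}$.

(b) If $N$ is large and $2^{-N/C}\le\varepsilon\le2^{-\sqrt{\log N}}$, then
$$\varepsilon^{2C}\,W_N\le L^*(N,\varepsilon)\le2\varepsilon\,W_N .$$

Take $k=\sqrt{\log N}$ in Theorem 1. Two random states then coalesce with probability at least $(1-2^{-k})^2\to1$. So a single sequence of networks satisfies the theorem of [3] for all $p$ and $c$. The ratio between the upper bound $W_N$ and the length achieved falls from $2^{o(N)}$ to $N^{o(1)}$. For constant $\varepsilon$, I do not determine whether the remaining factor $2^{O(\sqrt{\log N})}$ can be removed.

### Method and credit

As in [2, 3], almost all nodes lie on circular tapes. Those papers avoid negation by cutting the tape into balanced blocks of bounded length, which wastes a constant fraction of the nodes. We instead keep the whole main tape in one middle layer of the cube, and run through that layer in the cool-lex order of Ruskey and Williams [5].

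On a layer, the negation of a bit is a threshold function of the other bits. This is Berkowitz's pseudo-complement [6]. We evaluate it by the classical divide-and-conquer formula of small depth (compare [7]), using only $O(\sqrt{\log N})$ working bits.

The evaluation also needs a long counter. The counter runs through all its values, so each of its bits doubles the period and is not wasted. We store the counter on a second tape and treat that tape in the same way.

Our start-up mechanism adapts two ideas from [3]: detecting a drop in density, and using the resulting pulse to initialize a clock. We replace the sorting network used there by a linear-size compression circuit of a standard kind (compare [8]).

## 2. Proof of Theorem 2

Let $A$ be the cycle. It is an antichain: if $a\in A$ and $a\le f^j(a)$, then $a\le f^j(a)\le\dots\le f^{jL}(a)=a$.

Increase $t$, moving $x^*$ along its trajectory, until $x^*\in A$ and $L$ divides $t$. Then $f^t$ fixes $A$ pointwise. If $x$ is comparable with some $b\in A\setminus\{x^*\}$, then $f^t(x)$ is comparable with $b$, so $f^t(x)\ne x^*$.

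Choose a uniformly random maximal chain of the cube. Let $x$ be its element of weight $J$, where $J$ is an independent $\mathrm{Bin}(N,1/2)$ variable. Then $x$ is uniform. The chain meets $A\setminus\{x^*\}$ with probability
$$\sum_{b\in A\setminus\{x^*\}}\binom N{|b|}^{-1}\ge\frac{L-1}{W_N},$$
and in that case $f^t(x)\neq x^*$. Hence $\varepsilon\ge(L-1)/W_N$. ∎

## 3. Ring machines

We prove Theorem 1 through an intermediate model. Circuits have fan-in two and unrestricted fan-out, and may use constants. A bit $v$ is stored in *dual rail* as the pair $(v,1-v)$.

### 3.1 Definition

A *machine* consists of:

* one-bit *registers*, with prescribed initial values;
* *rings*, each a string $z\in\{0,1\}^{\mathbb Z/n}$ of some odd length $n\ge3$;
* optionally, a *memory* $y\in\{0,1\}^{\mathbb Z/m}$ of odd length $m\ge3$;
* a monotone circuit $\Phi$.

If there is a memory, designated registers hold in dual rail a bit $e$ and a $\lceil\log m\rceil$-bit *address* $a$, read modulo $m$. One step consists of the following.

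1. If $e=1$, flip $y_a$.
2. Evaluate $\Phi$. Its inputs are the registers, certain fixed ring cells, the bits $y_{a+\delta}$ for certain fixed *offsets* $\delta$ (including $0$), and the bit $1-y_a$. Its outputs overwrite the registers and cell $0$ of each ring.
3. Rotate each ring: $z_i\leftarrow z_{i+1}$ for all $i$.

The *size* of the machine is the number of inputs, gates and outputs of $\Phi$. It does not include the lengths of the rings or the memory. Since the address registers are counted, a machine of size $O(s)$ has $m=2^{O(s)}$.

A *run* starts with the prescribed registers, zero memory and **arbitrary** ring contents. We require the registers for $a$ and $e$ to hold valid dual-rail codes throughout every run.

A machine $M$ is *synchronizing* if, at some time, all runs have the same configuration. Its *period* $\operatorname{per}(M)$ is then the least eventual period of the sequence of configurations.

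Only the memory operations are non-monotone. They are eliminated in Sections 6 and 8.

### 3.2 Two observations

**(A) Periods multiply.** Suppose that, from some time on, a trajectory is divided into blocks of $T$ steps, and that the start of a block can be recognized from the configuration. Suppose also that a fixed function of the configurations at block starts gives a sequence with least eventual period $P$. Then the trajectory has least eventual period at least $TP$. Indeed, any eventual period has the form $uT$, and $u$ is then an eventual period of that sequence.

**(B) Rings can be slowed down.** Let $T$ be a power of two, and divide time into blocks of $T$ steps. Suppose a ring of odd length $n$ merely rotates, except that cell $0$ may be changed in the last step of each block. In those last steps, call cell $iT$ the *logical cell* $i$. This renaming is a bijection because $\gcd(T,n)=1$, and $T$ rotations move logical cell $i+1$ to logical cell $i$. So the logical cells behave as a ring of length $n$ that makes one step per block.

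### 3.3 Programming conventions

We describe machines of size $O(s)$ by programs. The registers comprise $O(s)$ *control bits*, stored in dual rail, and $O(s)$ *data bits*, stored without their complements.

By De Morgan's laws, any circuit with negations acting on control bits can be made monotone at twice the size. The control bits can therefore run a Turing machine with a fixed finite program and a tape of $O(s)$ cells, since one step of it takes $O(s)$ gates. Its tape may be preloaded with parameters. Through $a$, $e$ and the pair $(y_a,1-y_a)$, it has ordinary read and write access to the memory.

The control can also issue the following instructions.

* Set a data bit to a constant, to an input of $\Phi$, or to the AND or OR of two data bits.
* Write a data bit to cell $0$ of a ring. By default that cell keeps its value.
* *Import* two data bits that are known to be complementary, as one control bit.

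These need $O(s)$ monotone gates in total. Selecting an operand has the form $\bigvee_j(\mu_j\wedge v_j)$, and a conditional assignment has the form $(\mu\wedge v)\vee(\bar\mu\wedge v')$, where the masks $\mu_j,\mu$ are control bits. The control never branches on a ring bit or data bit that has not been imported.

For exact timing we use a bounded number of $O(s)$-bit counters that advance at every step. Comparators trigger prepared actions at specified counter values. These also cost $O(s)$ gates.

A procedure is *short* if it runs within these resources in $2^{O(s)}$ steps. A short procedure may call other short procedures; the nesting depth is always bounded. One counter, the *timer*, divides time into *slots* of exactly $S$ steps. Here $S=2^{O(s)}$ is a power of two, large enough for the short procedures assigned to a slot to finish before its last step. The control then waits, and may perform a prepared action in that last step.

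## 4. Negation from thresholds

Let $x^{i\to0}$ be $x$ with its $i$th bit set to zero. If $|x|=\theta$, then
$$1-x_i=\big[\,|x^{i\to0}|\ge\theta\,\big].\tag{1}$$
We need to evaluate the right side with few data bits.

Let $\beta,d\ge1$ be integers, and put
$$b=2^\beta,\qquad \ell=\beta d,\qquad q(\beta,d)=d(b\ell+\beta).$$
Consider a counter $c$ of $q\ge q(\beta,d)$ bits. Divide it into fields $u_1,j_1,\dots,u_d,j_d$, most significant first. Each $u_r$ is a list $u_r(0),\dots,u_r(b-1)$ of $\ell$-bit numbers, and each $j_r$ is a $\beta$-bit number. Surplus leading bits belong to the field $u_1$ but do not affect its list. Let $j(c)$ be the $\ell$-bit concatenation $j_1\cdots j_d$.

Let $x\in\{0,1\}^{2^\ell}$ and $0\le\theta<2^\ell$. Put $\theta_0=\theta$ and $\theta_r=u_r(j_r)$. Define the *leaf*
$$F_c(x)=\begin{cases}0&\text{if }\sum_j u_r(j)<\theta_{r-1}\text{ for some }r,\\ [x_{j(c)}\ge\theta_d]&\text{otherwise.}\end{cases}$$
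Each leaf is one of the functions $0$, $1$ and $x_{j(c)}$. Which one it is depends only on $c$ and $\theta$.

**Lemma 4.**
$$[\,|x|\ge\theta\,]=\bigvee_{u_1}\bigwedge_{j_1}\cdots\bigvee_{u_d}\bigwedge_{j_d}F_c(x).\tag{2}$$

*Proof.* Split $x$ into $b$ equal consecutive blocks $x^{(j)}$. Then $|x|\ge\theta$ if and only if some list $u$ of $\ell$-bit numbers satisfies $\sum_j u(j)\ge\theta$ and $|x^{(j)}|\ge u(j)$ for all $j$. For the forward implication, take $u(j)=\min(\theta,|x^{(j)}|)$. A list with too small a sum contributes only zero leaves to (2). Now use induction on $d$. ∎

Suppose that $\beta,d=O(s)$, that $c$ is stored in memory, and that a short procedure supplies any requested binary digit of $\theta$. Then deciding whether $F_c$ is $0$, $1$ or $x_{j(c)}$ is short. Indeed, each sum can be compared with $\theta_{r-1}$ by adding column by column, keeping only pointers, a comparison flag and a carry smaller than $b$.

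To evaluate (2), keep one data bit for each field as an accumulator. It starts at $0$ for an OR and at $1$ for an AND. Starting from $c=0$, repeat the following operation, which we call *processing a leaf*.

> Combine the value $F_c(x)$ into the innermost accumulator, and increment $c$ modulo $2^q$. Whenever a field overflows, combine its accumulator into the next outer one and reset it. When the outermost field overflows, output its accumulator and reset it.

Given $F_c(x)$ in a data bit, this operation is short and does not branch on data. After exactly $2^q$ leaves, the output is the value of (2), and the counter and accumulators are back in their initial state.

## 5. A machine with a long period

We use the following published result.

**Cool-lex theorem** (Ruskey and Williams [5]). Let $0<w<n$. The following rule permutes the binary strings of length $n$ and weight $w$ in a single cycle: take the shortest prefix ending in $010$ or $011$, or the whole string if there is no such prefix, and rotate it one position to the right.

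**Proposition 5.** Let $N$ be large and $s=\lceil\sqrt{\log(N+1)}\,\rceil$. There is an odd $m=2^{O(s)}$, depending only on $N$, with the following property. For each odd $n\in[N/2,N]$ there is a synchronizing machine of size $O(s)$, with one ring of length $n$ and a memory of length $m$, whose period is at least $W_n2^{m-O(s)}$.

*Proof.* Put $\beta=d=s$, $\ell=s^2$ and $w=(n-1)/2$. Then
$$n<2^\ell\le(N+1)2^{2s}\le n\,2^{2s+2}.\tag{3}$$
By Bertrand's postulate, choose a prime $m$ between $q(s,s)+2\ell+2$ and twice that number. Then $2^s<m=2^{O(s)}$. Put $q=m-2\ell-2$.

The memory holds a $q$-bit counter $c$, two $\ell$-bit counters $h$ and $i$, and two reserved cells. The first action of the machine sets one reserved cell to $1$, and the other stays $0$. From then on the memory is never a constant string.

**Step 1: access to the digits of $n$.** The number $n$ has too many digits to be preloaded on the control tape, so we encode it in the offsets. Let $\delta_1,\dots,\delta_s\in[0,2^s)$ be the base-$2^s$ digits of $w$, and give $\Phi$ the inputs $y_{a+\delta_r}$.

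For given $r$ and $0\le\delta<2^s$, a short procedure computes in a data bit
$$E_{r,\delta}=\bigwedge_{a:\ y_{a+\delta}=1}y_{a+\delta_r}.$$
For each $a$, the control reads the memory cell $a+\delta$ in the ordinary way. If it holds $1$, the control sets the address to $a$ and ANDs the input $y_{a+\delta_r}$ into the data bit.

Now $E_{r,\delta}=1$ exactly when the support of $y$ is invariant under translation by $\delta_r-\delta$. The support is a nonempty proper subset of $\mathbb Z/m$, and $m>2^s$ is prime. Hence $E_{r,\delta}=[\delta=\delta_r]$.

Fix a binary position. Take the OR of $E_{r,\delta}$ over all $\delta$ with a $1$ in that position, and separately over all $\delta$ with a $0$ there. The results are the corresponding digit of $\delta_r$ and its complement, and they can be imported.

Thus a short procedure, which leaves the memory unchanged, supplies any binary digit of $w$ or of $n-1=2w$. In particular, incrementing $h$ or $i$ modulo $n$ is short.

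**Step 2: sweeps.** The ring is accessed only in the last step of each slot, and $h$ counts slots modulo $n$. By (B), we may name the ring contents $x_0,\dots,x_{n-1}$ so that the bit available for reading or writing in a slot is $x_h$.

A *sweep* consists of $n$ slots, with $h=0,\dots,n-1$. Bookkeeping that follows a sweep is done at the beginning of the next slot. The first sweep writes $1^w0^{n-w}$ on the ring and reads nothing from it. After this sweep all runs have the same configuration, so the machine is synchronizing.

**Step 3: learning one bit.** Suppose $|x|=w$. The control can learn $x_i$ in exactly $2^q$ sweeps. It evaluates (2) with $\theta=w$ on the string $x^{i\to0}$, padded with zeros to length $2^\ell$, using one sweep for each leaf.

A constant leaf is put in a data bit directly. For any other leaf, that data bit starts at $0$, and $x_h$ is copied into it in the slot with $h=j(c)\ne i$, if there is such a slot. The leaf is processed after the sweep. In the slot with $h=i$, the bit $x_i$ is copied into another data bit. All the comparisons involved are short.

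By (1), the output of the evaluation is $1-x_i$. So the pair $(x_i,1-x_i)$ can be imported.

**Step 4: the successor.** After the first sweep, the machine repeats *passes* forever. A pass consists of rounds $i=0,\dots,n-1$. The control keeps the current value of $x_0$, the last two bits learned, and a flag *done*, which is off at the start of a pass. Round $i$ is as follows.

1. Learn $x_i$ by Step 3.
2. Spend one more sweep. If *done* is off, use it to exchange $x_0$ and $x_i$ by writing their known values.
3. If $i\ge2$ and the bits learned in rounds $i-2$ and $i-1$ were $0$ and $1$ respectively, turn *done* on.

Each round preserves the weight, so Step 3 always applies. Earlier rounds of the pass touch only positions below $i$, so the bit learned in round $i$ is the value of $x_i$ at the start of the pass.

Exchanging position $0$ successively with positions $1,\dots,r$ turns $x_0\cdots x_r$ into $x_rx_0\cdots x_{r-1}$. The exchanges stop after the first position that completes $010$ or $011$, if there is one. A pass therefore performs exactly one cool-lex step.

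**Step 5: the period.** Every pass takes $n^2(2^q+1)S$ steps. Let a control bit mark the first step of each pass. By (A), the cool-lex theorem and (3), the period is at least
$$W_n\,n^2\,2^q\ \ge\ W_n\,2^{2\ell-4s-4+q}=W_n\,2^{m-4s-6}.\qquad∎$$

## 6. Replacing the memory by a ring

**Proposition 6.** Let $M$ be a synchronizing machine of size $O(s)$ with a memory of length $m$. Let $\lambda$ be the least odd integer with $2^\lambda>m$, and put $m'=\lambda(2\lambda+1)$. There is a synchronizing machine $M'$ of size $O(s)$ such that:

* its ring lengths are those of $M$, together with $m$;
* its memory has length $m'$ and uses only the offset $0$;
* $\operatorname{per}(M')\ge2^{m'}\operatorname{per}(M)$.

*Proof.* Note that $\lambda=O(s)$, and that $m'=q(1,\lambda)$ is odd. In this proof $y,a,e,\Phi$ refer to $M$.

The machine $M'$ contains a copy of $\Phi$ and keeps the registers of $M$ as data bits. It keeps $y$ on the new ring and the integer $|y|$ in control bits. A counter $g$ advances modulo $m$ at every step, so that cell $\delta$ of the new ring holds $y_{g+\delta}$.

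By waiting until $g=j$, the machine can copy $y_j$ into a data bit or overwrite it. By waiting until $g=a$, it can copy the $O(s)$ bits $y_{a+\delta}$ needed by $\Phi$ from fixed ring cells into data bits. These procedures are short.

In an initial slot, $M'$ fills the new ring with zeros. It then simulates each step of $M$ by a block of exactly $2^{m'}$ slots, as follows.

1. Import $a$ and $e$. Evaluate (2) with $\beta=1$, $d=\lambda$ and $\theta=|y|$ on the string $y^{a\to0}$, padded with zeros. The memory of $M'$ serves as the counter $c$. One leaf is fetched and processed in each slot.
2. In the last slot the result is $1-y_a$, by (1). Still in that slot, fetch $y_a$ and import the pair. If $e=1$, overwrite $y_a$ by its complement and update the stored weight. Then put the current values of $1-y_a$ and of the required bits $y_{a+\delta}$ in data bits.
3. In the last step of the block, apply $\Phi$ to update the registers of $M$ and cell $0$ of each old ring. In the same step, reset all other registers to fixed values, except for the timer, $g$ and the stored weight. A control bit marks the start of the next block.

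The block length $T=2^{m'}S$ is a power of two. We wire the ring inputs of $\Phi$ to the logical cells given by (B). The blocks then simulate a run of $M$, and every import is valid by induction. The rotation of the old rings before their first access is harmless, since runs of $M$ may start from any ring contents.

The configuration of $M'$ at the start of block $t$ is determined by $t$ and the configuration of $M$ at time $t$. Hence $M'$ is synchronizing. Conversely, a fixed function of that configuration of $M'$ gives the configuration of $M$. By (A), $\operatorname{per}(M')\ge T\operatorname{per}(M)$. ∎

## 7. From machines to networks

A network has no constants and no prescribed initial values, and each gate takes one time step. We deal with all of this at an additive cost. Probabilities refer to a uniformly random initial state. A *terminal* is a node that is not yet read by any node.

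### 7.1 A pulse

**Lemma 7.** For $k\ge1$ there are a network with $O(k)$ nodes, terminals $\pi$ and $\bar\pi$, and a time $\tau$ such that the following holds with probability at least $1-2^{-k}$:
$$\pi(t)=[t=\tau],\qquad\bar\pi(t)=1-\pi(t)\qquad\text{for all }t\ge\tau,$$
and the network is in a prescribed state from a fixed time on.

*Proof.* Call a string *high* if its density of ones is at least $7/16$, and *low* if that density is at most $5/16$. For even $K$, we first construct a monotone map from $K$ bits to $K/2$ bits that preserves both properties.

Let $\Delta=2048$, and choose independent uniform permutations $\varphi_1,\dots,\varphi_\Delta$ of $\{1,\dots,K\}$. On input $z$, output number $j\le K/2$ is
$$\Big[\sum_{r}z_{\varphi_r(j)}\ge 3\Delta/8\Big].$$
Call an output *wrong* if it is $0$ for a high input or $1$ for a low input.

Fix a high or low $z$ and a set $J$ of at least $K/8$ outputs. If all of them are wrong, then $\sum_r\sum_{j\in J}z_{\varphi_r(j)}$ deviates from its mean by at least $\Delta|J|/16$ in a specified direction. Hoeffding's bound $\exp(-2\eta^2\nu)$ for a one-sided deviation $\eta\nu$ of a sum of $\nu$ bits also holds for independent groups of samples without replacement [9, Theorems 1 and 4]. So this event has probability at most
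$$\exp(-\Delta|J|/128)\le \exp(-2K).$$
There are at most $4^K$ pairs $(z,J)$. Hence, for some choice of permutations, fewer than a quarter of the outputs are wrong on every high or low input. This map preserves both properties.

Each input is used at most $\Delta$ times, and each output is a fixed nonconstant monotone function of $\Delta$ bits. Using COPY nodes for fan-out and delay, we can therefore compute the map by a layered arrangement of $O(K)$ nodes with both degrees at most two.

Now let $K$ be the least power of two with $K\ge128(k+2)$. Compose these maps for $K,K/2,\dots,2$ inputs. The result is a layered circuit $\Psi$ with $O(K)$ nodes, which outputs $1$ on high strings and $0$ on low strings. By starting with a layer of COPY nodes, we arrange that it reads each input once.

Feed $\Psi$ from nodes $U_1,\dots,U_K$, with
$$U_i(t+1)=U_i(t)\wedge V_i(t),\qquad V_i(t+1)=V_i(t)\wedge Z_i(t).$$
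Here the $Z_i$ are the leaves of a binary COPY tree whose root copies the output of $\Psi$. Let $\pi$ be another copy of that output. Then $\pi(t+\tau)=\Psi(U(t))$ for a fixed $\tau$ and all $t\ge0$.

The bits of $U(0)$ are independent with mean $1/2$, and those of $U(1)$ are independent with mean $1/4$. Except with probability $2\exp(-K/128)$, the string $U(0)$ is high and $U(1)$ is low. Since $U(t)\le U(1)$ for $t\ge1$, the terminal $\pi$ then behaves as claimed. Moreover the $Z_i$, the $V_i$, the $U_i$ and finally all nodes become $0$ by a fixed time.

For $\bar\pi$, take a disjoint copy with AND and OR interchanged. The total failure probability is at most $4\exp(-K/128)\le2^{-k}$. ∎

### 7.2 Clock signals

**Lemma 8.** Let $G,k\ge1$. Suppose we are given a bounded number of eventually periodic binary sequences, each with preperiod and period $O(G)$. There is a network with $O(G+k)$ nodes, having any prescribed number $O(G)$ of terminals for each sequence, such that with probability at least $1-2^{-k}$:

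* for a fixed $t_1$, each terminal for a sequence $\gamma$ holds $\gamma(t)$ at time $t_1+t$, for all $t\ge0$;
* from a fixed time on, the whole network follows a prescribed trajectory.

*Proof.* Pass $\pi$ and $\bar\pi$ through COPY trees of equal depth. This gives $O(G)$ copies of each, with a larger common $\tau$.

For a sequence $\gamma$, choose $0\le r'<r=O(G)$ with $\gamma(r+t)=\gamma(r'+t)$ for all $t\ge0$. Take nodes $X_0,\dots,X_{r-1}$, and write $X_r$ for $X_{r'}$. Using a separate copy of the pulse for each node, set
$$X_i(t+1)=\begin{cases}X_{i+1}(t)\vee\pi(t)&\text{if }\gamma(i)=1,\\ X_{i+1}(t)\wedge\bar\pi(t)&\text{if }\gamma(i)=0.\end{cases}$$
On the event of Lemma 7 we have $X_i(\tau+1)=\gamma(i)$. After that the nodes simply copy, so $X_i(\tau+1+t)=\gamma(i+t)$.

Each $X_i$ is read at most twice, and $X_0$ at most once. Attach a COPY tree to $X_0$ to obtain the terminals, using the same depth for all the sequences. ∎

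### 7.3 Realizing a machine

**Proposition 9.** There is a constant $C_0$ with the following property. Let $M$ be a synchronizing machine without memory, of size $G$ and total ring length $n_{\rm tot}$. If $k\ge1$ and $N\ge n_{\rm tot}+C_0(G+k)$, then some $N$-node network $2^{-k}$-synchronizes onto a cycle of length at least $\operatorname{per}(M)$.

*Proof.* One step of $M$ will take $D$ steps of the network, where $D=O(G)$ is a power of two chosen below and $D\ge8$. Use Lemma 8 to supply the signals
$$\sigma(t)=[t\equiv0],\quad\kappa(t)=[t\not\equiv1,2],\quad\omega(t)=[t\equiv-2]\pmod D,$$
the signal $\rho(t)=[t\le D+2]$, the complements $\bar\omega$ and $\bar\rho$, and the two constants. Each use of a signal has its own terminal. We work on the event of Lemma 8, and shift the time origin so that the signals are correct for all $t\ge-1$.

**Latches.** A *latch* with source node $v$ consists of five nodes:
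$$P(t+1)=v(t)\wedge\sigma(t),\qquad Q(t+1)=P(t),\qquad R(t+1)=P(t)\vee Q(t),$$
$$A(t+1)=B(t)\wedge\kappa(t),\qquad B(t+1)=A(t)\vee R(t).$$
Let $j\ge0$. At times $jD+2$ and $jD+3$ we have $R=v(jD)$ and $A=0$. For $jD+4\le t\le jD+D+1$ we have $R(t)=0$ and $A(t)=B(t-1)$. Therefore
$$B(t)=v(jD)\qquad\text{for all }t\in I_j:=[jD+3,\ jD+D+2].\tag{4}$$

**The circuit.** Provide one latch for each register and one for each ring cell read by $\Phi$. For a register with initial value $1$, the input to $\Phi$ is the OR of the latch's node $B$ with $\rho$. For initial value $0$, it is the AND of $B$ with $\bar\rho$. For a ring cell it is a copy of $B$.

Build $\Phi$ from nodes, using COPY trees for fan-out and a separate final COPY node for each output. This acyclic part has $O(G)$ nodes. Let $H=O(G)$ be the length of its longest path from a node $B$ or a signal terminal. Let $D$ be the least power of two with $D\ge\max(8,H+5)$.

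All the sources of this part are constant on $I_j$. So its outputs hold the corresponding values of $\Phi$ at times $jD+D-2$, $jD+D-1$ and $jD+D$. The source of each register's latch is the output of $\Phi$ for that register.

**Rings.** For a ring of length $n$, take nodes $p_i$ for $i\in\mathbb Z/n$, and one more node $Y$. Let $o$ be the output of $\Phi$ for this ring. Set $p_i(t+1)=p_{i+1}(t)$, with two exceptions:
$$p_{1-D}(t+1)=p_{2-D}(t)\wedge\bar\omega(t),\qquad p_{-D}(t+1)=p_{1-D}(t)\vee Y(t),$$
where $Y(t+1)=o(t)\wedge\omega(t)$.

Between times $jD$ and $(j+1)D$ the contents rotate $D$ places, and exactly one bit is rewritten. Namely, the bit that starts at $p_0$ reaches $p_{2-D}$ at time $jD+D-2$. It is then erased, and replaced by $o(jD+D-2)$.

As in (B), let $p_{iD}$ represent cell $i$ at the times $jD$. This is a bijection because $n$ is odd. The effect of $D$ steps is then to overwrite cell $0$ and rotate once. The source of the latch for cell $i$ is $p_{iD}$.

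**Correctness.** During $I_0$, the signals $\rho$ and $\bar\rho$ give $\Phi$ the prescribed initial register values. During later intervals they have no effect. By (4) and induction on $j$, the network simulates the run of $M$ whose initial ring contents are those present at time $0$. For $j\ge1$, the ring nodes and register outputs at time $jD$ give the configuration of $M$ at time $j$.

**Size and degrees.** We have used $n_{\rm tot}+O(G+k)$ nodes. To reach exactly $N$, add a path of COPY nodes fed by the constant $0$.

Each ring node is read by one ring node and at most one latch. In a latch, $P$ is read by $Q$ and $R$, and $B$ is read by $A$ and one circuit node. All other out-degrees are at most two by construction. Every node is a COPY, an AND or an OR.

**Synchronization.** Since $M$ is synchronizing, for all $j$ beyond a fixed bound the ring contents and all the values sampled at time $jD$ are independent of the initial state.

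The equations above then show that, from a fixed later time on, the same is true of every latch node. It follows in turn for the acyclic circuit, for the nodes $Y$, and for the ring nodes at all times. The signal generator and the added path also follow prescribed trajectories from a fixed time on.

So, on an event of probability at least $1-2^{-k}$, the entire state at a fixed time is one state $x^*$. The times $jD$ can be recognized from $\sigma$. By (A), the cycle that $x^*$ enters has length at least $\operatorname{per}(M)$. ∎

## 8. Proof of Theorem 1

Let $s=\lceil\sqrt{\log(N+1)}\,\rceil$, and take $m=2^{O(s)}$ from Proposition 5. For any odd $n\in[N/2,N]$, take the machine of Proposition 5 and apply Proposition 6 twice. This gives three synchronizing machines, each of size $O(s)$:

| Ring lengths | Memory length | Period at least |
|---|---|---|
| $n$ | $m=2^{O(s)}$ | $W_n2^{m-O(s)}$ |
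| $n,\ m$ | $m_1=O(s^2)$ | $W_n2^{m+m_1-O(s)}$ |
| $n,\ m,\ m_1$ | $m_2=O(\log^2s)$ | $W_n2^{m+m_1-O(s)}$ |

The last memory is small enough to be stored in dual-rail registers. Decoding the address, flipping the addressed bit and reading it take $O(m_2\log m_2)=O(s)$ gates. We obtain a synchronizing machine **without memory**, with the same period, total ring length $n+m+m_1$, and size at most $C_1s$. Here $C_1$ is an absolute constant, and $m$ and $m_1$ do not depend on $n$.

Now choose $n$ to be the largest odd integer with
$$n\le N-m-m_1-C_0(C_1s+k).$$
We have $m+m_1+s=o(N)$. So if $C$ is large enough, the assumptions $N\ge C$ and $k\le N/C$ give $n\ge N/2$, as required. Also
$$N-n-m-m_1=O(s+k).$$

By Proposition 9, some $N$-node network $2^{-k}$-synchronizes onto a cycle of length $L\ge W_n2^{m+m_1-O(s)}$. Pascal's rule gives $W_{r+1}\le2W_r$, so $W_n\ge2^{n-N}W_N$. Therefore
$$L\ \ge\ W_N\,2^{\,n+m+m_1-N-O(s)}\ =\ W_N\,2^{-O(k+\sqrt{\log N})}.$$
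Enlarging $C$ if necessary completes the proof. ∎
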